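\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\begin{center}\Large
The basis property of ordinary differential operators\\
with distribution coefficients and a summable weight
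\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The purpose of this paper is to decide when the root functions of the problem
\begin{equation}\label{eq:problem}
(-1)^m\tau(y)=\la\varrho(x)y,\qquad U_1(y)=\dots=U_{2m}(y)=0,\qquad
\tau(y)=\sum_{k,s=0}^m\bigl(\tau_{k,s}y^{(m-k)}\bigr)^{(m-s)},
\end{equation}
form a basis with parentheses in $L_2([0,1],\varrho\,dx)$, with no smoothness imposed on
the weight $\varrho$ or on the leading coefficient $\tau_0=\tau_{0,0}$. Here the $U_i$ are
arbitrary linearly independent two-point boundary forms. We use three conditions on the
coefficients.

\smallskip\noindent
(i)\quad The functions $\varrho$ and $1/\tau_0$ are summable and positive almost everywhere.

\noindent
(ii)\quad For $(k,s)\ne(0,0)$ and $l=\min\{k,s\}$, the $l$-th primitive $\tau_{k,s}^{(-l)}$
of the distribution $\tau_{k,s}$ is a summable complex-valued function, and
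$\tau_0^{-1/2}\tau_{k,s}^{(-l)}\in L_2[0,1]$.

\noindent
(iii)\quad The mean values of $\varrho$ and $1/\tau_0$ over $[0,h]$ and $[1-h,1]$ have finite
positive limits as $h\to0$. These limits are denoted by $\varrho(\nu)$ and
$1/\tau_0(\nu)$, $\nu=0,1$.

\smallskip
Our main result, Theorem~\ref{tm:criterion}, states that \emph{under conditions
{\rm(i)--(iii)} the root functions form a basis with parentheses if and only if the boundary
conditions are Birkhoff regular. In that case they form an unconditional basis with
parentheses, and for any $q>1$ the groups of eigenvalues can be separated by circles
$|\la|=R_k$ with $q^k\le R_k<q^{k+1}$.} For Dirichlet, Neumann, periodic and all other
variational boundary conditions the last conclusion holds without (iii). For $m=1$ we obtain
a criterion under (i) and (ii) alone.

The question goes back to Birkhoff \cite{Bir}. For $\varrho=\tau_0=1$ and classical
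coefficients, Mikhailov, Kesel'man and Dunford proved that strongly regular conditions give
an unconditional basis (see \cite{DS,Na}). Shkalikov \cite{Sh79} showed that regular
conditions give an unconditional basis with parentheses. In the opposite direction, Minkin
\cite{Min} deduced regularity from completeness and spectrality; see also \cite{ShiSh}.
Potentials in $W_2^{-1}$ were treated by Savchuk and Shkalikov \cite{SavSh03}. Expressions
of order $2m$ with coefficients of type (ii) were defined by Mirzoev and Shkalikov
\cite{MirzSh}, and through forms by Vladimirov \cite{Vl}. The starting point of the present
paper is \cite{SavSh}, where Savchuk and Shkalikov obtained Birkhoff asymptotics for the
solutions of these equations and named the unconditional basis property among the intended
applications (see also the lecture \cite{Sh20}).

The asymptotic theorem of \cite{SavSh} requires $\varrho$ and $\tau_0$ to be absolutely
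continuous, because the matrix that diagonalizes the associated first-order system has to be
differentiated. For the same reason the basis theorems for systems with a diagonal weight
\cite{LM,Sh21}, or with a smoothly diagonalizable one \cite{JKZ}, do not apply under (i).
The obstacle is a real one. For H\"older weights eigenfunctions may concentrate near a point
\cite{CZ}, so the Birkhoff formulae are false. The abstract theorems of Katsnelson, Markus
and Matsaev (see \cite{Mar,Sh16}) need no asymptotics of solutions, and they cover some
problems with a rough principal part. They do require a subordinate perturbation and a
matching bound on the number of eigenvalues, and a general regular boundary condition is not
a perturbation of this kind.

This leads to our second purpose, which is to find a basis theorem that uses neither
asymptotics nor gaps in the spectrum. In Theorem~\ref{tm:abstract} we prove that \emph{the
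root vectors of a densely defined operator $L$ with compact resolvent form an unconditional
basis with parentheses whenever}
\begin{equation}\label{eq:trace}
\liminf_{r\to+\infty}\;r\,\bigl\|\Im\,(L+r)^{-1}\bigr\|_{\fS_1}<\infty,
\end{equation}
where $\fS_1$ is the trace class. Completeness is part of the conclusion, and nothing is
assumed about the distribution of the eigenvalues. Theorem~\ref{tm:obstruction} gives a
complementary obstruction, which excludes bases with parentheses of any size, conditional
ones included. The link with \eqref{eq:problem} is Proposition~\ref{pr:trace}. It shows that
the lower-order terms contribute a bounded amount to \eqref{eq:trace}, however degenerate
$\varrho$ and $\tau_0$ may be.

Several devices in the proofs are borrowed. The control of a resolvent by the determinant of
a contractive analytic function comes from the theory of characteristic functions, in a form
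close to that of Naboko \cite{Nab}. Lemma~\ref{lem:block} is the Hilbert space case of the
blocking principle of Johnson and Zippin \cite{JZ}. The positivity of minors in
Lemma~\ref{lem:minors} belongs to the oscillation theory of Gantmacher and Krein
\cite{GaK}. Almost orthogonality of solutions was used in basis problems by Minkin
\cite{Min}, and our final example has resonant coefficients of the kind found in \cite{CZ}.

Let us comment on the assumptions. Conditions (i) and (ii) ensure that the equation is a
first-order system with summable coefficients. Condition (iii) supplies the four numbers that
enter Birkhoff's determinant. By Lebesgue's theorem it follows from (i) on almost every
subinterval $[a,b]$. If (iii) fails and $m\ge2$, we prove only a sufficient condition.
Complex or sign-changing $\varrho$ and $\tau_0$, and equations of odd order, are not
considered. The size of the parentheses is best possible in the following sense: already for
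continuous coefficients, no rate of convergence $R_{k+1}/R_k\to1$ can be prescribed.

Section 2 contains the definitions and the auxiliary estimates. The two abstract theorems are
proved in Section 3. In Section 4 we apply them to \eqref{eq:problem}, and at its end we
treat the second-order equation separately and construct the example.

\section{Auxiliary results}

Let $L$ be a closed operator in a separable Hilbert space $\cH$. We say that its root vectors
form a \emph{basis with parentheses} if there are finite-dimensional invariant subspaces
$\cH_k\subset D(L)$ such that each $f\in\cH$ has a unique expansion $f=\sum Q_kf$,
$Q_kf\in\cH_k$. The projections $P_k=Q_1+\dots+Q_k$ are then uniformly bounded. They commute
with the resolvent, since it maps each $\cH_k$ onto itself. The basis is \emph{unconditional}
if the finite sums $\sum\pm Q_k$ are uniformly bounded, that is, if $\{\cH_k\}$ is a Riesz
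basis of subspaces \cite[Ch.~VI]{GK}.

If $L$ has compact resolvent, $P(R)$ denotes its Riesz projection for the eigenvalues with
$|\la|<R$. We say that \emph{the parentheses can be chosen geometric} if for every $q>1$ there
are radii $R_k\in[q^k,q^{k+1})$, $k\ge k_0$, such that the ranges of $P(R_{k_0})$ and of
$P(R_{k+1})-P(R_k)$, $k\ge k_0$, form an unconditional basis. For $r>0$ put
$$
T(r)=r(L+r)^{-1}.
$$
All norms of $T(r)$ and $\Im T(r)$ are taken to be infinite if $-r$ is in the spectrum. We
shall use the Cotlar--Stein lemma in the following form: if
$\|X_j^*X_k\|+\|X_jX_k^*\|\le C\theta^{|j-k|}$ with $\theta<1$, then the finite sums
$\sum\pm X_k$ are uniformly bounded.

The map $z=r/(\la+r)$ takes the circle $|\la|=tr$, $2\le t\le4$, to the circle
$\gamma_t=\{z:|1/z-1|=t\}$. The latter is symmetric about the real axis, encloses $z=0$ and
does not enclose $z=1$.

\begin{Lemma}\label{lem:circle}
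Let $T$ be compact, $H=\Re T$, $\|\Im T\|_{\fS_1}\le M$ and $\eps>0$. For all $t\in[2,4]$
outside a set of measure at most $\eps$, the circle $\gamma_t$ avoids the spectra of $T$ and
$H$, and
\begin{equation}\label{eq:circle}
\int_{\gamma_t}\bigl|\bigl((T-z)^{-1}f-(H-z)^{-1}f,\,g\bigr)\bigr|\,|dz|\le C\|f\|\,\|g\|,
\qquad f,g\in\cH,
\end{equation}
where $C$ depends only on $M$ and $\eps$.
\end{Lemma}

\begin{proof}
Only countably many circles meet the spectra. Since $T^*$ satisfies the same assumptions and
$\eps$ is arbitrary, it suffices to estimate the integral over the upper half of $\gamma_t$.
Let $y=\Im z>0$.

\textit{Step 1. A formula for the resolvent.} Write $\Im T=\alpha J\alpha$, where
$\alpha=|\Im T|^{1/2}$, $J=J_+-J_-$, $J_+$ is the spectral projection of $\Im T$ for
$(0,\infty)$, and $J_-=I-J_+$. Put $F(z)=\alpha(H-z)^{-1}\alpha$. Since $\Im F\ge0$, the
operators $(I-iF)^{-1}$ and $\Theta=(I+iF)(I-iF)^{-1}$ are contractions, and
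$\|I-\Theta\|_{\fS_1}\le2M/y$. Let $\Theta_+$ be the compression of $\Theta$ to $\ran J_+$
and $\Delta(z)=\det\Theta_+(z)$. The number $|\Delta|$ is the product of the singular values
of a contraction. Hence $|\Delta|\le1$, and $\|\Theta_+^{-1}\|\le1/|\Delta|$ when
$\Delta\ne0$. In the identity
$$
J+iF=(J_+\Theta-J_-)(I-iF)
$$
the first factor is block triangular with diagonal blocks $\Theta_+$ and $-I$. Consequently,
when $\Delta(z)\ne0$,
\begin{equation}\label{eq:resolvent}
\begin{gathered}
\|(J+iF)^{-1}\|\le3/|\Delta|,\\
(T-z)^{-1}-(H-z)^{-1}=-i(H-z)^{-1}\alpha\,(J+iF)^{-1}\alpha\,(H-z)^{-1}.
\end{gathered}
\end{equation}

We have $|\Delta(iy)-1|\le e^{2M/y}-1$, so $\Delta\not\equiv0$. Let $a_k$ be the zeros of
$\Delta$. The canonical factorization \cite[Ch.~II]{Gar} gives
$$
\ln\frac1{|\Delta(z)|}=cy+\sum_k\frac12\ln\Bigl(1+\frac{4y\Im a_k}{|z-a_k|^2}\Bigr)
+\int_{\mathbb R}\frac{y\,d\sigma_0(s)}{|z-s|^2},\qquad c\ge0,\quad\sigma_0\ge0.
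$$
Let $\sigma$ be the sum of $\sigma_0$ and the point masses $2\Im a_k$ at $a_k$. Put $z=iy$,
multiply by $y$ and let $y\to\infty$. Fatou's lemma shows that $c=0$ and that $\sigma$ has
total mass at most $2M$. Moreover,
\begin{equation}\label{eq:potential}
\ln\frac1{|\Delta(z)|}\le\int\frac{y\,d\sigma(w)}{|z-w|^2}.
\end{equation}

\textit{Step 2. Choice of the circle.} Let $E_s$ be the eigenprojections of $H$, including
the one for $s=0$. Let $\nu$ be the measure with masses $\nu_s=\|\alpha E_s\|^2_{\fS_2}$ at
the points $s$; its total mass is at most $M$. The function $\kappa(w)=\min\{|1/w-1|,5\}$ is
constant for $|w|\le1/6$, and hence is Lipschitz on $\mathbb C$ with constant $36$. Put
$\delta(w)=|\kappa(w)-t|$. Apply the Hardy--Littlewood maximal inequality to the image of
$\sigma+\nu$ under $\kappa$. With $N=12M/\eps$, for all $t$ outside a set of measure at most
$\eps$ we get
\begin{equation}\label{eq:maximal}
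(\sigma+\nu)\{w:\delta(w)\le h\}\le Nh\qquad\text{for all }h>0.
\end{equation}
Fix such a $t$. For every nonincreasing $\phi\ge0$ it follows that
\begin{equation}\label{eq:monotone}
\int\phi(\delta(w))\,d(\sigma+\nu)(w)\le N\int_0^\infty\phi(h)\,dh.
\end{equation}
Let $z\in\gamma_t$, and let $w$ be real or one of the $a_k$. Then $\delta(w)\le36|z-w|$, and
$2\Im w\le N\delta(w)$ by \eqref{eq:maximal}. Since $y\le|z-w|+\Im w$, we obtain
\begin{equation}\label{eq:distance}
y+\delta(w)\le C_1|z-w|,\qquad C_1=37+18N.
\end{equation}

\textit{Step 3. Estimates on the circle.} By \eqref{eq:potential}, \eqref{eq:distance} and
\eqref{eq:monotone},
$$
\ln\frac1{|\Delta(z)|}\le C_1^2N\int_0^\infty\frac{y\,dh}{(y+h)^2}=C_1^2N.
$$
Next we use the equality $\int_0^\infty h^{-1/2}(y+h)^{-1}dh=\pi y^{-1/2}$. Summing over the
$s$ with $\nu_s>0$, for which $\delta(s)>0$, and applying the Cauchy--Schwarz inequality and
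\eqref{eq:monotone}, we find
$$
\|\alpha(H-z)^{-1}f\|^2\le\Bigl(C_1\sum_s\frac{\nu_s^{1/2}\|E_sf\|}{y+\delta(s)}\Bigr)^2
\le\pi NC_1^2\sum_s\frac{y^{-1/2}\delta(s)^{1/2}}{y+\delta(s)}\|E_sf\|^2 .
$$
The right-hand side decreases in $y$, and the part of the upper semicircle where $y\le h$ has
length at most $\pi h$. The integral of the left-hand side over the semicircle is therefore
at most $\pi^3NC_1^2\|f\|^2$. The same holds for $\alpha(H-\bar z)^{-1}g$, and
\eqref{eq:circle} follows from \eqref{eq:resolvent}.
\end{proof}

\begin{Proposition}\label{pr:projection}
Let $L$ have compact resolvent, and let $\|\Im T(r)\|_{\fS_1}\le M$ for some $r>0$. For all
$t\in[2,4]$ outside a set of measure at most $\eps$, the projection $P=P(R)$, $R=tr$,
satisfies
\begin{equation}\label{eq:projection}
\|P\|\le C,\qquad\|LP\|\le CR,\qquad\|f-Pf\|\le CR^{-1}\|Lf\|,\quad f\in D(L),
\end{equation}
where $C$ depends only on $M$ and $\eps$.
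\end{Proposition}

\begin{proof}
Let $T=T(r)$, and take $t$ from Lemma~\ref{lem:circle}. The Riesz projection of $T$ for the
interior of $\gamma_t$ is $Q=I-P$. For $\varphi(z)=1$, $1/z$ and $z/(1-z)$, the integral
$\frac1{2\pi i}\oint_{\gamma_t}\varphi(z)(z-T)^{-1}dz$ equals, respectively,
$$
Q,\qquad-(I+L/r)P,\qquad T(I-T)^{-1}Q,
$$
where the last inverse is taken on $\ran Q$. The same integrals for $H$ have norm at most $5$
by the spectral theorem, and $|\varphi|\le5$ on $\gamma_t$. By \eqref{eq:circle} the norms of
the three operators are bounded in terms of $M$ and $\eps$. Finally,
$(I-T)f=r^{-1}TLf$ for $f\in D(L)$, so $Qf=r^{-1}T(I-T)^{-1}QLf$.
\end{proof}

\begin{Lemma}\label{lem:block}
Every basis with parentheses becomes unconditional after a suitable merging of consecutive
parentheses.
\end{Lemma}

\begin{proof}
The projections $P_k^*$ are uniformly bounded, and their ranges increase and have dense
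union. Thus both $P_k$ and $P_k^*$ tend strongly to $I$. Since they have finite rank, after
passing to a subsequence we have
$$
\|(I-P_k)^*P_j\|+\|(I-P_k)P_j^*\|\le2^{-k},\qquad j<k.
$$
The new projections $Q_k=P_k-P_{k-1}$ satisfy $\|Q_k^*Q_j\|+\|Q_kQ_j^*\|\le C2^{-k}$ for
$k\ge j+2$, and the Cotlar--Stein lemma applies.
\end{proof}

We also need two facts about first-order systems.

\begin{Lemma}\label{lem:weak}
Let the matrix functions $F_1$, $F_2$ have norm at most $K$ in $L_1[0,X]$, and let
$\cY_j'=F_j\cY_j$, $\cY_j(0)=I$. Then
$\max|\cY_1-\cY_2|\le C(K)\max_x\bigl|\int_0^x(F_1-F_2)\,dt\bigr|$.
\end{Lemma}

\begin{proof}
Integrate the identity $(\cY_2^{-1}\cY_1)'=\cY_2^{-1}(F_1-F_2)\cY_1$ by parts. By Gronwall's
inequality, the maxima and the total variations of $\cY_j^{\pm1}$ are bounded in terms
of $K$.
\end{proof}

\begin{Lemma}\label{lem:minors}
Let $p_0,\dots,p_{2m-1}\ge0$ be summable on $[0,1]$, and consider the system
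\begin{equation}\label{eq:cyclic}
Y_j'=p_jY_{j+1},\quad0\le j\le2m-2,\qquad Y_{2m-1}'=(-1)^{m+1}p_{2m-1}Y_0.
\end{equation}
Fix $x\in(0,1)$. Let $E_-$ and $E_+$ consist of the values at $x$ of the solutions for which
$Y_m=\dots=Y_{2m-1}=0$ at the point $0$ and at the point $1$, respectively. Suppose that
$E_-\cap E_+=\{0\}$, and let $\Pi$ be the projection onto $E_-$ along $E_+$. Then
$|\Pi_{jk}\Pi_{kj}|\le1$ for all $j\ne k$.
\end{Lemma}

\begin{proof}
Let $\cY(x,t)$, $x\ge t$, be the transition matrix. Differentiate one of its minors of order
$m$ row by row. Row $j<2m-1$ is replaced by $p_j$ times row $j+1$, which either gives zero or
keeps the rows in order. Row $2m-1$ is replaced by $(-1)^{m+1}p_{2m-1}$ times row $0$, and
moving that row to the first place cancels the sign. Thus these minors satisfy a linear
system with nonnegative coefficients and nonnegative initial values, so they are nonnegative.

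Let $\Xi$ consist of the first $m$ columns of $\cY(x,0)$, and $Z$ of the last $m$ rows of
$\cY(1,x)$. Then $\Pi=\Xi(Z\Xi)^{-1}Z$. For $S=\diag\{s_0,\dots,s_{2m-1}\}$ the
Cauchy--Binet formula gives
$$
\det(I+S\Pi)=\frac{\det Z(I+S)\Xi}{\det Z\Xi}=\sum_{|\Omega|=m}c_\Omega\prod_{i\in\Omega}(1+s_i),
\qquad c_\Omega\ge0,\quad\sum c_\Omega=1.
$$
Comparing coefficients, we see that all principal minors of $\Pi$ lie in $[0,1]$. Hence both
$\Pi_{jj}\Pi_{kk}$ and $\Pi_{jj}\Pi_{kk}-\Pi_{jk}\Pi_{kj}$ lie in $[0,1]$.
\end{proof}

\section{Main result for abstract operators}

\begin{Theorem}\label{tm:abstract}
Let $L$ be a densely defined operator with compact resolvent that satisfies
\eqref{eq:trace}. Then its root vectors form an unconditional basis with parentheses.

The parentheses can be chosen geometric if $\|\Im T(r)\|_{\fS_1}=O(1)$ as $r\to+\infty$ and,
for each $q>1$, the operators $S_k=T(q^{k+1})-T(q^k)$ satisfy
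\begin{equation}\label{eq:square}
\sum_{k\ge k_0}\bigl(\|S_kf\|^2+\|S_k^*f\|^2\bigr)\le C\|f\|^2,\qquad f\in\cH,
\end{equation}
with some $k_0$ and $C$. Estimate \eqref{eq:square} holds whenever
$\Re(Lf,f)\ge-c\|f\|^2$ on $D(L)$ for some $c$.
\end{Theorem}

\begin{proof}
\textit{Step 1. Existence of a basis.} Proposition~\ref{pr:projection} gives radii
$R_k\uparrow\infty$ for which \eqref{eq:projection} holds with one constant. Since $D(L)$ is
dense, $P(R_k)\to I$ strongly. The differences of these projections define a basis with
parentheses, and Lemma~\ref{lem:block} makes it unconditional.

\textit{Step 2. Geometric parentheses.} Put $r_k=q^k$. Apply
Proposition~\ref{pr:projection} with $r=r_k/2$ and $\eps<\min\{2,2q-2\}$. For large $k$ we
obtain $R_k\in[r_k,r_{k+1})$ for which \eqref{eq:projection} holds uniformly, and hence a
basis with parentheses. Let $Q_k=P(R_{k+1})-P(R_k)$. By \eqref{eq:projection}, on $\ran Q_k$
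we have $\|L\|\le Cr_k$ and $\|L^{-1}\|\le C/r_k$. Since
$$
S_k=(r_{k+1}-r_k)L(L+r_k)^{-1}(L+r_{k+1})^{-1},
$$
we can write $Q_k=B_kS_k=S_kB_k$ with the uniformly bounded operators
$$
B_k=(r_{k+1}-r_k)^{-1}\bigl(L+r_k+r_{k+1}+r_kr_{k+1}L^{-1}\bigr)Q_k .
$$
Thus \eqref{eq:square} holds with $Q_k$ in place of $S_k$. The basis is unconditional because
$$
\sum|(Q_kf,g)|=\sum|(Q_kf,Q_k^*g)|\le C\|f\|\,\|g\|.
$$

\textit{Step 3. The accretive case.} Here $L+c$ is maximal accretive. By von Neumann's
inequality, $\|\varphi(L)\|\le\sup_{\Re\la\ge-c}|\varphi(\la)|$ for rational $\varphi$. If
$r\ge2c$, then $|\la+r|\ge\max\{r/2,|\la|\}$ in this half-plane. Hence, for $r_{k_0}\ge2c$,
$$
\Bigl\|\sum\pm S_k\Bigr\|\le C\sup_{\la\ne0}\sum_k\min\{|\la|/r_k,\,r_k/|\la|\}\le C'.
$$
Averaging $\|\sum\pm S_kf\|^2$ and $\|\sum\pm S_k^*f\|^2$ over the signs gives
\eqref{eq:square}.
\end{proof}

For an operator whose domain is compactly embedded in $\cH$, let $s_1(r)\le s_2(r)\le\dots$
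be the eigenvalues of $|I+L/r|$. In particular, $s_1(r)=1/\|T(r)\|$ if $L$ has compact
resolvent.

\begin{Theorem}\label{tm:obstruction}
Let $L$ be a densely defined operator with compact resolvent. Suppose that for some $d\ge1$
\begin{equation}\label{eq:singular}
\lim_{r\to+\infty}s_d(r)=0,\qquad\liminf_{r\to+\infty}s_{d+1}(r)>0.
\end{equation}
Then the root vectors of $L$ do not form a basis with parentheses.
\end{Theorem}

\begin{proof}
Suppose that they do, and let $M=\sup\|P_k\|$. Choose $c>\eps>0$ and $r_0$ so that
$$
M^2\eps/c<1/4,\qquad M\eps<1/4,\qquad s_d(r)\le\eps<c\le s_{d+1}(r)\quad\text{for }r\ge r_0.
$$
Let $E_r$ be the spectral projection of $|I+L/r|$ for $[0,\eps]$. It has rank $d$. The closed
forms $\|(I+L/r)f\|^2+\|f\|^2$ have the common domain $D(L)$ and depend continuously on $r$ in
the graph norm. The inverses of the associated operators are therefore norm continuous, and
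so is $E_r$ for $r\ge r_0$.

Fix $P=P_k$ with $\|(I-P)E_{r_0}\|<1/2$. For a unit vector $u\in\ran E_r$ we have
\begin{equation}\label{eq:quasi}
c\|(I-E_r)Pu\|\le\|(I+L/r)Pu\|=\|P(I+L/r)u\|\le M\eps .
\end{equation}
Hence $X_r=E_rPE_r$ satisfies
$$
\|X_r-X_r^2\|=\|E_rP(I-E_r)PE_r\|\le M^2\eps/c<1/4 .
$$
Since $|z-z^2|\ge1/4$ on the line $\Re z=1/2$, no eigenvalue of $X_r$ lies on this line. The
number of eigenvalues to the right of it, counted with multiplicity, is thus independent of
$r\ge r_0$. For $r=r_0$ this number is $d$, by the choice of $P$. For large $r$ it is zero,
because \eqref{eq:quasi} gives $\|Pu\|\le M\eps+\|LP\|/r<1/2$. This is a contradiction.
\end{proof}

\begin{Corollary}\label{cor:extension}
Let $L$ have compact resolvent and extend a closed densely defined symmetric operator $S$ with
finite deficiency indices. If
\begin{equation}\label{eq:ray}
\liminf_{r\to+\infty}\;r\,\|(L+r)^{-1}\|<\infty,
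\end{equation}
then the root vectors of $L$ form an unconditional basis with parentheses. If $S$ is bounded
below and has indices $(1,1)$, then \eqref{eq:ray} is also necessary for the existence of a
basis with parentheses.
\end{Corollary}

\begin{proof}
If $-r$ is a regular point of $L$, the deficiency indices are equal to some $n$, and
$\ran(S+r)$ is closed and has codimension $n$. The form $(\Im T(r)f,f)$ vanishes on this
subspace, so $\Im T(r)$ has rank at most $2n$. Thus \eqref{eq:ray} implies \eqref{eq:trace}.
In the second statement $D(S)$ has codimension one in $D(L)$, so $s_2(r)\ge1/2$ for large $r$
by the minimax principle. If \eqref{eq:ray} fails, Theorem~\ref{tm:obstruction} applies with
$d=1$.
\end{proof}

\section{The basis property for ordinary differential operators with distribution coefficients}

From now on $\cH=L_2([0,1],\varrho\,dx)$, and conditions (i) and (ii) hold. We first recall
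the meaning of \eqref{eq:problem}; compare \cite{MirzSh,Vl}. Pairing $(-1)^m\tau(y)$ with a
test function $\bar z$ and integrating formally by parts, we get the sum of the terms
$(-1)^{s+l}\int\tau_{k,s}^{(-l)}(y^{(m-k)}\bar z^{(m-s)})^{(l)}dx$. After the Leibniz rule is
applied, no derivative has order above $m$, and the product $y^{(m)}\bar z^{(m)}$ occurs only
for $k=s=0$. We arrive at the form
\begin{equation}\label{eq:form}
\begin{gathered}
\ft[y,z]=\sum_{j,k=0}^m\int_0^1g_{jk}\,y^{(k)}\,\overline{z^{(j)}}\,dx,\qquad g_{mm}=\tau_0,\\
\tau_0^{-1/2}g_{mk},\ \tau_0^{-1/2}g_{jm}\in L_2[0,1],\quad g_{jk}\in L_1[0,1]\qquad(j,k<m).
\end{gathered}
\end{equation}
Only these properties of $g_{jk}$ are used below. The form is defined on the space $W$ of
functions for which $y^{(m-1)}$ is absolutely continuous and $\tau_0^{1/2}y^{(m)}\in L_2$.

Put $G_j=\sum_kg_{jk}y^{(k)}$ and define the quasi-derivatives
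$$
y^{[j]}=y^{(j)}\quad(j<m),\qquad y^{[m]}=G_m,\qquad
y^{[m+i]}=(y^{[m+i-1]})'+(-1)^iG_{m-i}\quad(1\le i\le m).
$$
The operator $L_{\max}y=(-1)^m\varrho^{-1}y^{[2m]}$ is defined when the vector
$\mathbf y=(y^{[0]},\dots,y^{[2m-1]})^t$ is absolutely continuous and $L_{\max}y\in\cH$. Its
domain lies in $W$. Let $e_0,\dots,e_{2m-1}$ be the coordinate vectors. The equation
$L_{\max}y=f$ is the system
\begin{equation}\label{eq:system}
\mathbf y'=F(x)\mathbf y+(-1)^m\varrho f\,e_{2m-1}.
\end{equation}
Here $F$ is summable by \eqref{eq:form}, $F_{jk}=0$ for $k>j+1$, $F_{m-1,m}=1/\tau_0$, and the
other entries $F_{j,j+1}$ equal $1$. The $U_i$ are linear forms in $\mathbf y(0)$ and
$\mathbf y(1)$, and $L$ is the restriction of $L_{\max}$ by the conditions $U_i(y)=0$.
Integration by parts gives
\begin{equation}\label{eq:green}
(L_{\max}y,z)=\ft[y,z]+\langle\check y,\hat z\rangle,\qquad
\langle\check y,\hat z\rangle=\sum_{j=0}^{m-1}(-1)^{m+j}y^{[2m-1-j]}\,\overline{z^{(j)}}\,\Big|_0^1,
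\qquad z\in W.
\end{equation}
The vector $\hat z\in\mathbb C^{2m}$ consists of the values of $z,\dots,z^{(m-1)}$ at the two
ends, and $\check y\in\mathbb C^{2m}$ of the signed values of the higher quasi-derivatives.

The superscript $+$ refers to the coefficients $g^+_{jk}=\overline{g_{kj}}$. Let
$N_r=\ker(L_{\max}+r)$, a space of dimension $2m$, and let $L_{\min}$ be the restriction of
$L_{\max}$ by $\mathbf y(0)=\mathbf y(1)=0$. Suppose that $(L_{\max}+r)y=f$ and
$\mathbf y(0)=0$. By \eqref{eq:green} for both expressions, $(f,z)$ with $z\in N_r^+$ is a
nondegenerate pairing of the data of $y$ and $z$ at $x=1$. It follows that the boundary data
of functions in $D(L_{\max})$ fill $\mathbb C^{4m}$, and that
\begin{equation}\label{eq:range}
\ran(L_{\min}+r)=(N_r^+)^\perp .
\end{equation}
If $g\perp D(L_{\min})$, write $g=L^+_{\max}z$. Then $z\in N_0^+$ by \eqref{eq:range}, so
$g=0$. Thus $L$ is densely defined. Variation of constants in \eqref{eq:system} shows, as in
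the classical case \cite{Na}, that $L$ is closed, that $D(L)$ is compactly embedded in $\cH$,
and that every $L-\la$ is Fredholm of index zero.

If the root functions form a basis with parentheses, then $L$ has compact resolvent. Indeed,
for $\la$ outside the countable union of the spectra of $L|_{\cH_k}$, the range of $L-\la$ is
dense, and hence $L-\la$ is invertible.

We call the boundary conditions \emph{variational} if they can be written as
$$
\hat y\in\mathcal V,\qquad\check y-\Lambda\hat y\perp\mathcal V,
$$
with a subspace $\mathcal V\subset\mathbb C^{2m}$ and an arbitrary complex matrix $\Lambda$;
compare the completely regular conditions of \cite{ShiSh}. The operator with the Neumann
conditions $\check y=0$ is denoted by $L_N$, and $T_N(r)=r(L_N+r)^{-1}$. For $r\ge1$ let $W_r$
be the space $W$ with the Hilbert norm
$$
\|y\|_r^2=\int_0^1\tau_0|y^{(m)}|^2dx+r\|y\|^2 .
$$

\begin{Lemma}\label{lem:embedding}
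The norm of the embedding $W_r\subset C^{m-1}[0,1]$ tends to zero as $r\to\infty$. For large
$r$ we have $\Re\ft[y,y]+r\|y\|^2\ge\frac12\|y\|_r^2$ on $W$. For variational conditions and
large $r$ we have $\Re((L+r)y,y)\ge\frac12\|y\|_r^2$ on $D(L)$, and hence $\|T(r)\|\le2$.
\end{Lemma}

\begin{proof}
We have $|y^{(m-1)}(x)-y^{(m-1)}(t)|^2\le\|y\|_1^2\,|\int_t^x\tau_0^{-1}|$, and all norms on the
polynomials of degree less than $m$ are equivalent. So $W_1$ is complete and compactly
embedded in $C^{m-1}$, which is embedded injectively in $\cH$. Hence for each $\eps>0$
$$
\|y\|_{C^{m-1}}\le\eps\|y\|_1+C_\eps\|y\|\le(\eps+C_\eps r^{-1/2})\|y\|_r .
$$
The remaining assertions follow from \eqref{eq:form} and \eqref{eq:green}.
\end{proof}

Let $A$ be the Neumann operator in the case when all $g_{jk}$ except $g_{mm}$ vanish. It is
symmetric and nonnegative, and $A+r$ is onto, so $A$ is self-adjoint.

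\begin{Proposition}\label{pr:trace}
As $r\to+\infty$, we have $\|T_N(r)-r(A+r)^{-1}\|_{\fS_1}=O(1)$.
\end{Proposition}

\begin{proof}
\textit{Step 1. A pointwise inequality.} Let $W_*$ consist of the functions $w$ for which
$w^{(m-1)}$ is absolutely continuous, $w,\dots,w^{(m-1)}$ vanish at both ends, and
$$
\|w\|_*^2=\int_0^1\Bigl(\frac{|w|^2}{\tau_0}+\frac{|w^{(m)}|^2}{r\varrho}\Bigr)dx<\infty .
$$
We claim that for $u\in W$, $w\in W_*$, $0\le j<m$ and $0<x<1$,
\begin{equation}\label{eq:bilinear}
|u^{(j)}(x)\,w^{(m-1-j)}(x)|\le\|u\|_r\|w\|_* .
\end{equation}
The equation $(-1)^m(\tau_0y^{(m)})^{(m)}+r\varrho y=0$ is the system \eqref{eq:cyclic} with
$p_{m-1}=1/\tau_0$, $p_{2m-1}=r\varrho$ and the other $p_i$ equal to $1$.
Lemma~\ref{lem:minors} applies because $A+r$ is injective. For each $i$, let $Y^i$ solve this
system on either side of $x$, with $Y^i(x-0)=\Pi e_i$ and $Y^i(x+0)=(\Pi-I)e_i$. It satisfies
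the Neumann conditions, and only its $i$-th component has a jump. Put $k=2m-1-j$.

The function $y=Y^k_0$ belongs to $W$. Formula \eqref{eq:green} on $[0,x]$ and on $[x,1]$ gives
$(u,y)_r=\pm u^{(j)}(x)$. The squared norm of the functional $u\mapsto u^{(j)}(x)$ is therefore
$\|y\|_r^2=|y^{(j)}(x)|=|\Pi_{jk}|$.

The function $v=Y^j_m$ belongs to $W_*$. Writing $y=Y_0^j$ and integrating by parts on the same
two intervals, we get
$$
(w,v)_*=\int_0^1\bigl(w\,y^{(m)}-(-1)^mw^{(m)}y\bigr)\,dt=\pm w^{(m-1-j)}(x).
$$
The squared norm of this functional is $|v^{(m-1-j)}(x)|=|\Pi_{kj}|$. Now
\eqref{eq:bilinear} follows from Lemma~\ref{lem:minors}.

\textit{Step 2. Separation of the principal term.} Define $\cJ:W_r\to\cH$ and
$\cD,\Phi,\Psi:W_r\to L_2[0,1]$ by
$$
\cJ y=r^{1/2}y,\quad\cD y=\tau_0^{1/2}y^{(m)},\quad
\Phi y=\tau_0^{-1/2}\sum_{k<m}g_{mk}y^{(k)},\quad
\Psi y=\tau_0^{-1/2}\sum_{j<m}\overline{g_{jm}}\,y^{(j)} .
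$$
The first two operators are contractions, and
$$
\ft[y,z]+r(y,z)=((I+V)y,z)_r,\qquad V=\cD^*\Phi+\Psi^*\cD+V_0,
$$
where $V_0$ represents the terms with $j,k<m$. By Lemma~\ref{lem:embedding} and Bessel's
inequality, $\sum_i|u_i^{(j)}(x)|^2\to0$ as $r\to\infty$, uniformly in $x$, in $j<m$ and in the
orthonormal system $\{u_i\}\subset W_r$. The trace norm of a compact operator $X$ is the
supremum of $\sum|(Xf_i,g_i)|$ over pairs of orthonormal systems. Hence $\|\Phi\|_{\fS_2}$,
$\|\Psi\|_{\fS_2}$ and $\|V_0\|_{\fS_1}$ tend to zero. We have
$\cJ^*=r^{1/2}(A+r)^{-1}$ and, for large $r$,
$$
T_N(r)=\cJ(I+V)^{-1}\cJ^*=r(A+r)^{-1}-\cJ V\cJ^*+\cJ V(I+V)^{-1}V\cJ^* .
$$
The last term tends to zero in $\fS_1$. It remains to estimate $X=\cJ\cD^*\Phi\cJ^*$, since
$\cJ\Psi^*\cD\cJ^*$ is the adjoint of an operator of the same kind.

\textit{Step 3. The trace norm of $X$.} For $f,g\in\cH$ put $u=\cJ^*f$, $v=\cJ^*g$ and
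$w=\tau_0v^{(m)}$. Then $\|u\|_r\le\|f\|$, $w\in W_*$, and
$$
\|w\|_*^2=(Av,v)+r^{-1}\|Av\|^2=(A(A+r)^{-1}g,g)\le\|g\|^2 .
$$
With $h_k=g_{mk}/\tau_0\in L_1$ we have $(Xf,g)=\sum_{k<m}\int h_ku^{(k)}\bar w\,dx$. Integrate
the $k$-th term by parts $m-1-k$ times, passing to primitives of $h_k$. There are no boundary
terms, because $w\in W_*$. The result is
$$
(Xf,g)=\sum_{j<m}\int_0^1H_j(x)\,u^{(j)}(x)\,\overline{w^{(m-1-j)}(x)}\,dx,
$$
where the $H_j\in L_1$ do not depend on $r$. By \eqref{eq:bilinear}, the product of the norms
of the functionals $f\mapsto u^{(j)}(x)$ and $g\mapsto w^{(m-1-j)}(x)$ is at most $1$. For
orthonormal systems $\{f_i\}$ and $\{g_i\}$, the inequalities of Cauchy--Schwarz and Bessel now
give $\sum|(Xf_i,g_i)|\le\sum_j\|H_j\|_{L_1}$.
\end{proof}

\begin{Theorem}\label{tm:general}
Let conditions {\rm(i)} and {\rm(ii)} hold. If the operator $L$ of problem
\eqref{eq:problem} satisfies \eqref{eq:ray}, then its root functions form an unconditional
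basis with parentheses. For variational boundary conditions this is always the case, and the
parentheses can be chosen geometric.
\end{Theorem}

\begin{proof}
The range of $T(r)-T_N(r)$ lies in $N_r$. By Proposition~\ref{pr:trace}, for large $r$
\begin{equation}\label{eq:finite}
\|\Im T(r)\|_{\fS_1}\le C+2m\bigl(\|T(r)\|+2\bigr).
\end{equation}
Both statements now follow from Theorem~\ref{tm:abstract} and Lemma~\ref{lem:embedding}.
\end{proof}

Now assume (iii) as well. By Gaussian elimination we may suppose that
$$
U_i(y)=\alpha_iy^{[k_i]}(0)+\beta_iy^{[k_i]}(1)+\dots,
$$
where the dots stand for quasi-derivatives of lower order and the $2m$ leading parts are
linearly independent. Let $\cB\subset\mathbb C^{4m}$ be the common kernel of the leading parts.
Consider the two equations with constant coefficients
\begin{equation}\label{eq:limit}
(-1)^m\tau_0(\nu)y^{(2m)}+\varrho(\nu)y=0,\qquad\nu=0,1,
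\end{equation}
the first on $[0,\infty)$ and the second on $(-\infty,0]$. Each has an $m$-dimensional space of
square integrable solutions. The pairs formed by the vectors of quasi-derivatives of such
solutions at the origin fill a $2m$-dimensional space $\cE\subset\mathbb C^{4m}$. The boundary
conditions are \emph{Birkhoff regular} if $\cB\cap\cE=\{0\}$.

This is the usual determinant condition. Indeed, let $\omega_1,\dots,\omega_m$ be the roots of
$\omega^{2m}=(-1)^{m+1}$ with positive real part, and let
$p_\nu=(\varrho(\nu)/\tau_0(\nu))^{1/(2m)}$. Put $t_{i\nu}=1$ if $k_i<m$, and
$t_{i\nu}=\tau_0(\nu)$ otherwise. Regularity means that
$$
\det\bigl(\alpha_it_{i0}(-p_0\omega_s)^{k_i}\ \big|\ \beta_it_{i1}(p_1\omega_s)^{k_i}\bigr)_{1\le i\le2m,\ 1\le s\le m}\ne0 .
$$

Put $\mu=r^{1/(2m)}$ and
$\Gamma_ry=\bigl(\mu^{-j-1/2}y^{[j]}(\nu)\bigr)_{0\le j<2m,\ \nu=0,1}\in\mathbb C^{4m}$. The
boundary conditions read $\Gamma_ry\in\cB_r$ for a $2m$-dimensional subspace $\cB_r$. Dividing
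$U_i$ by $\mu^{k_i+1/2}$, we see that $\cB_r\to\cB$ as $r\to\infty$.

\begin{Lemma}\label{lem:ends}
For large $r$ the following hold, with constants independent of $r$.

{\rm(a)} $|\Gamma_ry|\le C(\|y\|+\|y+L_{\max}y/r\|)$ for all $y\in D(L_{\max})$.

{\rm(b)} There is a linear map $c\mapsto y$ from $\mathbb C^{4m}$ to $D(L_{\max})$ such that
$\Gamma_ry=c$ and $\|y\|+\|y+L_{\max}y/r\|\le C|c|$.

{\rm(c)} The norms $\|y\|$, $r^{-1/2}\|y\|_r$ and $|\Gamma_ry|$ are equivalent on $N_r$.
Moreover, $\Gamma_rN_r\to\cE$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
We consider the left end; the right end is treated in the same way. Put $f=y+L_{\max}y/r$ and
$$
Z_j(\xi)=\mu^{-j-1/2}y^{[j]}(\xi/\mu),\qquad f_\mu(\xi)=\mu^{-1/2}f(\xi/\mu),\qquad
\varrho_\mu(\xi)=\varrho(\xi/\mu).
$$
The maps $y\mapsto Z_0$ and $f\mapsto f_\mu$ are isometries into $L_2(\varrho_\mu\,d\xi)$.
System \eqref{eq:system} becomes $Z'=F_\mu Z+(-1)^m\varrho_\mu f_\mu e_{2m-1}$. The entries of
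$F_\mu$ are $\mu^{k-j-1}F_{jk}(\xi/\mu)$, with $(-1)^{m+1}\varrho_\mu$ added in the lower left
corner. On a fixed interval $[0,X]$ the terms $\mu^{k-j-1}F_{jk}(\xi/\mu)$ with $k\le j$ tend to
zero in $L_1$. By (iii), $F_\mu$ is bounded in $L_1[0,X]$ and its primitive tends uniformly to
$\xi F_\infty$, where $F_\infty$ is the matrix of \eqref{eq:limit} for $\nu=0$. By
Lemma~\ref{lem:weak}, the fundamental matrix $\cY_\mu(\xi)$ tends to $e^{\xi F_\infty}$
uniformly on $[0,X]$. Also $\varrho_\mu\,d\xi\to\varrho(0)\,d\xi$ weakly, and
\begin{equation}\label{eq:variation}
Z(\xi)=\cY_\mu(\xi)\Bigl(Z(0)+(-1)^m\int_0^\xi\cY_\mu^{-1}e_{2m-1}\,f_\mu\varrho_\mu\,dt\Bigr).
\end{equation}

The matrix $F_\infty$ permutes the coordinate axes cyclically. Hence the entries of the first
row of $e^{\xi F_\infty}$ are linearly independent on $[0,1]$, and so are the entries of
$e^{-\xi F_\infty}e_{2m-1}$. For large $\mu$, the Gram matrices in
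$L_2([0,1],\varrho_\mu\,d\xi)$ of the first row of $\cY_\mu$ and of the column
$\cY_\mu^{-1}e_{2m-1}$ are therefore uniformly positive. The integral in
\eqref{eq:variation} is $O(\|f\|)$ for $\xi\le1$, so the first Gram matrix gives (a). The
second allows us, for a given $Z(0)$, to choose $f_\mu$ on $[0,1]$, linearly and with norm
$O(|Z(0)|)$, so that $Z(1)=0$. Extending this solution by zero proves (b).

For $y\in N_r$, formula \eqref{eq:green} and Lemma~\ref{lem:embedding} give
$\frac12\|y\|_r^2\le|\langle\check y,\hat y\rangle|\le r|\Gamma_ry|^2$. Together with (a), this
proves the equivalence of the norms. Suppose that $y_r\in N_r$ and $\Gamma_ry_r\to(c_0,c_1)$
along a sequence $r\to\infty$. Then for every $X$
$$
\varrho(0)\int_0^X|(e^{\xi F_\infty}c_0)_0|^2d\xi\le\limsup\|y_r\|^2<\infty,
$$
and similarly at the right end. Thus $(c_0,c_1)\in\cE$. Since $\Gamma_rN_r$ and $\cE$ have the
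same dimension, (c) follows.
\end{proof}

\begin{Theorem}\label{tm:criterion}
Let conditions {\rm(i)--(iii)} hold. For problem \eqref{eq:problem} the following are
equivalent.
\begin{enumerate}
\item The boundary conditions are Birkhoff regular.
\item $\|(L+r)^{-1}\|=O(1/r)$ as $r\to+\infty$.
\item The root functions form an unconditional basis with parentheses, and the parentheses can
be chosen geometric.
\item The root functions form a basis with parentheses.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{Step 1. The singular values.} Let $d=\dim(\cB\cap\cE)$. We show that
$\liminf s_{d+1}(r)>0$, and that $s_d(r)\to0$ if $d\ge1$.

The condition $\Gamma_ry\perp\cB\cap\cE$ defines a subspace of codimension at most $d$ in
$D(L)$. If $\liminf s_{d+1}(r)=0$, then along a sequence $r\to\infty$ this subspace contains
unit vectors $y$ with $f=y+Ly/r\to0$. Write $y=T_N(r)f+y_1$, where $y_1\in N_r$. By
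Lemmas~\ref{lem:embedding} and \ref{lem:ends}(a), both $T_N(r)f$ and $\Gamma_rT_N(r)f$ tend to
zero. By Lemma~\ref{lem:ends}(c), the vectors $\Gamma_ry\in\cB_r$ have a nonzero limit point in
$\cB\cap\cE$. This contradicts their orthogonality to $\cB\cap\cE$.

For $c\in\cB\cap\cE$, let $c_1$ and $c_2$ be the orthogonal projections of $c$ onto
$\Gamma_rN_r$ and $\cB_r$. Both tend to $c$. Take $y_1\in N_r$ with $\Gamma_ry_1=c_1$, and take
$y_2$ from Lemma~\ref{lem:ends}(b) with $\Gamma_ry_2=c_2-c_1$. The function $y=y_1+y_2$ belongs
to $D(L)$ and depends linearly on $c$. It satisfies $\|y\|\ge|c|/C$ and
$\|y+Ly/r\|=o(1)|c|$. Hence $s_d(r)\to0$.

Since $L+r$ has index zero, we have proved that (1) and (2) are equivalent. If (4) holds, then
$L$ has compact resolvent, and Theorem~\ref{tm:obstruction} forces $d=0$. Clearly (3)
implies (4), so it remains to deduce (3) from (2).

\textit{Step 2. Almost orthogonality of the spaces $N_r$.} Let $y\in N_r$ and $z\in N_s$, where
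$r\le s$ are large. By \eqref{eq:green} and Lemma~\ref{lem:ends}(c),
$$
s|(z,y)|\le|\ft[z,y]|+|\langle\check z,\hat y\rangle|
\le C\Bigl(\sqrt{rs}+s\sum_{j<m}(r/s)^{(2j+1)/(4m)}\Bigr)\|z\|\,\|y\| .
$$
Thus the orthogonal projections $O_r$ onto $N_r$ satisfy $\|O_rO_s\|\le C(r/s)^{1/(4m)}$. The
same holds for the projections $O_r^+$ onto $N_r^+$. By the Cotlar--Stein lemma, for $q>1$
\begin{equation}\label{eq:bessel}
\sum_{k\ge k_0}\bigl(\|O_{q^k}f\|^2+\|O^+_{q^k}f\|^2\bigr)
=\sum_{k\ge k_0}\bigl((O_{q^k}+O^+_{q^k})f,f\bigr)\le C\|f\|^2 .
\end{equation}

\textit{Step 3. Conclusion.} Under (2), the operators $K_r=T(r)-T_N(r)$ are uniformly bounded
for large $r$. The range of $K_r$ lies in $N_r$, and $K_r$ vanishes on $\ran(L_{\min}+r)$. By
\eqref{eq:range}, $K_r=O_rK_rO_r^+$. Estimate \eqref{eq:square} holds for $L_N$, because $L_N$
is accretive up to a shift. By \eqref{eq:bessel} it also holds for $L$. Now \eqref{eq:finite}
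and Theorem~\ref{tm:abstract} give (3).
\end{proof}

We conclude with the second-order equation. Here the resolvent criterion needs no assumption
at the ends of the interval.

\begin{Corollary}\label{cor:second}
Let $m=1$, and let conditions {\rm(i)} and {\rm(ii)} hold. For arbitrary two-point boundary
conditions, the root functions form a basis with parentheses if and only if \eqref{eq:ray}
holds. In that case the basis can be chosen unconditional.
\end{Corollary}

\begin{proof}
Sufficiency is contained in Theorem~\ref{tm:general}. The data $(\hat y,\check y)$ allowed by
the boundary conditions form a two-dimensional space. Any nonzero vector in it satisfies some
variational conditions: either $\hat y=0$, or $\check y=\Lambda\hat y$ for a suitable $\Lambda$.
Hence a subspace of codimension at most one in $D(L)$ lies in the domain of a variational
operator. By Lemma~\ref{lem:embedding}, $s_2(r)\ge1/2$ for large $r$. If there is a basis with
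parentheses, then $L$ has compact resolvent, and Theorem~\ref{tm:obstruction} shows that
$s_1(r)$ does not tend to zero. This is \eqref{eq:ray}.
\end{proof}

To see that large parentheses are unavoidable, consider the problem
\begin{equation}\label{eq:example}
-(ay')'=\la ay,\qquad y(0)=2y(1),\qquad y'(0)=-8y'(1),
\end{equation}
where $a$ is positive and continuous and $a(0)=a(1)=1$. Its regularity determinant equals $6$.
For $a\equiv1$ the characteristic equation is $\cos\sqrt\la=5/2$, so the conditions are even
strongly regular.

\begin{Theorem}\label{tm:sharp}
Let $\omega$ be concave and increasing on $[0,1]$, with $\omega(t)\to0$ and
$\omega(t)/t\to\infty$ as $t\to0$. Let $\psi(k)=o(k\,\omega(1/k))$ as $k\to\infty$. There are a
function $a$ as above, with modulus of continuity $O(\omega)$, and a sequence $k_j\to\infty$
with the following property. In every basis with parentheses for \eqref{eq:example}, for each
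large $j$ one subspace contains more than $\psi(k_j)$ eigenfunctions for which the numbers
$|\la|^{1/2}$ lie in $(k_j/2,2k_j)$ and differ pairwise by more than $1$.
\end{Theorem}

\begin{proof}
\textit{Step 1. The coefficient.} We take $a=e^{2b}$ with $b=\sum_{j\ge2}b_j$, where
$$
b_j(x)=\frac{\eta}{k\ell}\sin2kx\quad(0\le x\le\ell),\qquad b_j(x)=0\quad(x>\ell),\qquad
k\ell=\pi\Bigl\lceil\frac{2^j}{\omega(1/k)}\Bigr\rceil .
$$
Here $\eta=\eta_j\in(0,\ln2)$ is the root of $(8e^{-\eta}-2e^\eta)\cosh j=15$, and $k=k_j$ is
chosen by induction. For fixed $j$ and $k\to\infty$ we have $k\ell\to\infty$, $\ell\to0$ and
$\ell\psi(k)\to0$. By concavity,
$$
|b_j(x+t)-b_j(x)|\le2^{-j}\omega(1/k)\min\{1,kt\}\le2^{-j}\omega(t),\qquad t>0,
$$
so $a$ has the required modulus of continuity.

\textit{Step 2. Choice of $k_j$.} Let $\tilde b=b_2+\dots+b_{j-1}$ be already fixed, and consider
the problem with $b=\tilde b+b_j$ and $\la=z^2$. Put $u=e^by$, $v=e^by'/z$ and
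$c_\pm=e^{\mp izx}(u\mp iv)$. The map $y\mapsto u$ is an isometry of $\cH$ onto $L_2[0,1]$, and
the equation becomes
$$
c_\pm'=b'(x)e^{\mp2izx}c_\mp .
$$
Let $|z-k|\le\delta/\ell$ and $|\Im z|\le j+1$, where $0<\delta<1$. The $L_1$ norms of the two
coefficients are bounded independently of $k$ and $\delta$. Their primitives differ from
$\eta\min\{x/\ell,1\}$ by $O(\delta)+o(1)$ as $k\to\infty$, uniformly in $x$ and $z$. Indeed, the
contribution of $\tilde b'$ is $o(1)$ by the Riemann--Lebesgue lemma, and on $[0,\ell]$
$$
b_j'(x)e^{\mp2izx}=\frac\eta\ell\bigl(e^{\pm2i(k-z)x}+e^{\mp2i(k+z)x}\bigr).
$$
We apply Lemma~\ref{lem:weak}. A solution $(u,v)$ with unit initial vector is bounded on
$[0,\ell]$. On $[\ell,1]$ it differs by $O(\delta)+o(1)$ from the solution of $u'=zv$, $v'=-zu$
with initial vector $(e^\eta u(0),e^{-\eta}v(0))$. Up to the same error, the characteristic
matrix is
$$
I-\begin{pmatrix}2&0\\0&-8\end{pmatrix}
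\begin{pmatrix}\cos z&\sin z\\-\sin z&\cos z\end{pmatrix}
\begin{pmatrix}e^\eta&0\\0&e^{-\eta}\end{pmatrix}.
$$
This matrix is $2\pi$-periodic. Its determinant $15(\cos z/\cosh j-1)$ has the simple zeros
$z_n=2\pi n+ij$. The corresponding solutions of the free system satisfy $u(0)=2e^\eta u(1)$,
and hence are multiples of
$$
u_n(x)=e^{iz_nx}+\beta e^{iz_n(1-x)},\qquad
\beta=\frac{1-2e^{\eta-j}}{2e^\eta-e^{-j}}\in(0,3/5).
$$
We have $\|u_n\|_{L_2}\ge C^{-1}j^{-1/2}$ and $\|u_{n+1}-u_n\|_{L_2}\le Cj^{-3/2}$ with an
absolute constant $C$.

Choose $\delta$ small and then $k$ large. By Rouch\'e's theorem and periodicity, each $z_n$ with
$|2\pi n-k|\le\delta/(2\ell)$ lies within distance $1$ of a simple zero of the true determinant,
whose normalized eigenfunction $u$ lies within $1/j$ of $u_n/\|u_n\|_{L_2}$. There are at least
$\delta/(2\pi\ell)-1>\psi(k)$ such $n$. We have obtained a chain of more than $\psi(k)$ unit
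eigenfunctions. Their eigenvalues are simple and are located as in the statement, and
consecutive members of the chain are at distance less than $C'/j$, where $C'$ is absolute.

\textit{Step 3. Conclusion.} These finitely many properties persist under sufficiently small
uniform changes of $b$, by Lemma~\ref{lem:weak} applied to the system for $(y,ay')$. Since
$\max|b_i|\to0$ as $k_i\to\infty$, the later $k_i$ can be chosen so that every chain persists for
the full sum. Now take any basis with parentheses. An eigenfunction of a simple eigenvalue lies
in one of its subspaces, because the projections $Q_n$ commute with $L$. Unit vectors from
different subspaces are at distance at least $1/\sup\|Q_n\|$. For large $j$ the whole $j$-th
chain therefore lies in one subspace.
\end{proof}

For smooth $a$, the classical theory gives an unconditional basis for \eqref{eq:example} with no
parentheses at all. Taking $\omega(t)=t\ln(e/t)$ and $\psi(k)=\sqrt{\ln k}$, we obtain a
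coefficient that is H\"older continuous with every exponent less than $1$, and for which the
dimensions of the parentheses cannot be bounded. Next, let any function $\eps(R)\downarrow0$ be
given. Take $\psi(k)=2k\eps(k^2/8)+1$, and let $\omega$ tend to zero slowly enough. For the
resulting continuous coefficient, no radii with $R_{n+1}\le(1+\eps(R_n))R_n$ give a basis with
parentheses. Thus the fixed ratio $q$ in Theorem~\ref{tm:criterion} cannot be replaced by a ratio
that tends to $1$ at a prescribed rate.

\end{document}
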